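\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\wA{\widehat{A}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Picard varieties from a single pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

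\maketitle

\begin{abstract}
We give a short proof of Brion's theorem that every commutative
extension of an abelian scheme by the product of a vector group and a
quasi-split torus is the neutral component of a Picard functor.
We also determine which Witt groups are isogenous to Picard varieties
of projective varieties with finite non-normal locus. This reproves
Brion's negative result in all cases but one: it fails for the Witt
group of dimension $3$ in characteristic $2$.
\end{abstract}

\section{Introduction and statement of the main results}
\label{sec:int}

Let $X$ be a proper flat scheme over a base $S$. In the relative
Picard functor $\Pic_{X/S}$, the classes that are algebraically trivial
on all geometric fibers form a subgroup functor, the neutral component
$\Pic^0_{X/S}$. Over a perfect field this is a group scheme, and its
reduced subscheme is the Picard variety $\Pic^0(X)$. Brion asked which
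groups arise in this way. Our aim is to give a short proof of his main
answer, \cite[Thm.~1.1]{Brion}:

\begin{theorem}\label{thm:first}
Over a locally noetherian scheme $S$, consider an abelian scheme $A$,
a vector group $V$, a quasi-split torus $T$, and an extension of
commutative group schemes
\[ 0 \longrightarrow V \times T \longrightarrow G
\longrightarrow A \longrightarrow 0. \]
Then $G$ represents $\Pic^0_{X/S}$ for some proper flat $S$-scheme $X$
whose geometric fibers are integral. If $A$ is locally projective over
$S$, one can choose $X$ locally projective too.
\end{theorem}

The assumption on $V$ means that $V(U) = H^0(U,\cE_U)$ for a locally
free $\cO_S$-module $\cE$ of finite rank. The assumption on $T$ means
that there are a finite \'etale Galois cover $S' \to S$ with group
$\Gamma$, a finite $\Gamma$-set $I$, and an equivariant isomorphism
$T_{S'} \cong \bG_{m,S'}^I$.

The proof starts by writing $V \times T$ as one group of units: the
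group $H$ of invertible functions on a finite flat $S$-scheme $Y$ that
equal $1$ along a section. The $H$-torsor $G \to A$ then defines a line
bundle on $A \times Y$, and hence a morphism $c$ from $Y$ to the dual
abelian scheme $\wA$. A point of $G$ becomes a line bundle on $\wA$
together with a trivialization over $Y$. Such pairs are line bundles
on the scheme obtained by pinching $Y$ to a point, once $\wA$ has been
multiplied by a projective bundle to make $c$ an embedding. This
identifies $G$ with $\Pic^0_{X/S}$ as a torsor. The group laws agree
because all functions on $A \times A$ are constant.

The idea of pinching the product of $\wA$ and a projective bundle is
Brion's. It builds on Ferrand's theory of pinching \cite{Ferrand} and
on \"Onsiper's description of extensions by rigidified line bundles
\cite{Onsiper}. Brion treats $V$ through the universal vector extension
\cite{MM}, and $T$ through the classification of extensions by tori,
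\"Onsiper's theorem and descent from the split case. He then combines
two pinchings by a fiber product formula for Picard schemes. Our
argument has one case and one pinching, and it classifies no
extensions. It also needs no representability theorem for
$\Pic_{X/S}$, since it compares functors of points. Apart from
foundational facts, it uses only the duality of abelian schemes and
the existence of the pinched scheme.

The scheme $X$ that we construct is smooth over $S$ outside one
section. Over an algebraically closed field of characteristic $0$,
Chevalley's structure theorem shows that Theorem \ref{thm:first}
applies to all connected commutative algebraic groups. Each of them is
therefore the Picard variety of a projective variety with at most one
singular point. (Varieties are geometrically integral.) In positive
characteristic there is an obstruction:

\begin{theorem}\label{thm:second}
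Let $k$ be a perfect field of characteristic $p > 0$, and $W_n$ the
Witt group of dimension $n \geq 1$ over $k$. There is a projective
variety with finite non-normal locus whose Picard variety is isogenous
to $W_n$ if and only if $p^{n-1} < 2n$, that is, if and only if
\[ n = 1 \quad \text{or} \quad (p,n) \in \{ (2,2), (3,2), (2,3) \}. \]
In these cases, $W_n$ itself is the Picard variety of a rational curve.
\end{theorem}

The ``only if'' part is contained in \cite[Thm.~1.2]{Brion}; we deduce
it from the classical bound for the conductor of a numerical semigroup.
The statement in \cite{Brion} also excludes $(p,n) = (2,3)$, and is
incorrect in that case; see Remark \ref{rem:w3}. For the affine part of
the Picard variety when the non-normal locus is arbitrary, we refer to
Geisser \cite{Geisser}.

Section \ref{sec:pin} describes the line bundles on a pinched scheme,
and Section \ref{sec:ext} proves Theorem \ref{thm:first}. Section
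\ref{sec:witt}, which is independent of these two, proves Theorem
\ref{thm:second}. No result of \cite{Brion} is assumed.

\section{Pinching onto a section}
\label{sec:pin}

In this section and the next, $S$ is locally noetherian, products are
taken over $S$, and $U$ is an arbitrary $S$-scheme. Torsors and exact
sequences of group schemes refer to the fppf topology. Recall that if
$X \to S$ is proper and flat with integral geometric fibers and has a
section, then
\begin{equation}\label{eqn:basic}
\cO(X_U) = \cO(U), \qquad \Pic_{X/S}(U) = \Pic(X_U)/\Pic(U)
\end{equation}
(see \cite[7.8.6--7.8.8]{EGA} and \cite[8.1, Prop.~4]{BLR}). So
$\Pic_{X/S}(U)$ is also the group of isomorphism classes of line
bundles on $X_U$ trivialized along the section.

\subsection{The pinched scheme}
\label{subsec:pin}

Let $X'$ be a proper flat $S$-scheme with integral geometric fibers.
Let $Y \subset X'$ be a closed subscheme such that $\pi : Y \to S$ is
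finite and flat and has a section $o$. Assume that each fiber $Y_s$
lies in an affine open subset of $X'$.

As $\pi$ is finite, locally on $S$ we may write $S = \Spec R$ and
$Y = \Spec(B/J)$, with $\Spec B$ open in $X'$. Replacing this open
subset with the spectrum of the subring $R \oplus J \subset B$ gives a
scheme $X$. It is the push-out of $S \leftarrow Y \to X'$ in ringed
spaces \cite[\S 5]{Ferrand}, so it is independent of the choices and
defined over all of $S$. It comes with a section $x$ and an affine
surjection $\nu : X' \to X$, which restricts to $x \circ \pi$ on $Y$
and to an isomorphism $X' \setminus Y \to X \setminus x(S)$.
By construction, the sequence
\begin{equation}\label{eqn:pin}
0 \longrightarrow \cO_X \longrightarrow \nu_* \cO_{X'}
\longrightarrow x_*(\pi_* \cO_Y/\cO_S) \longrightarrow 0
\end{equation}
is exact.

\begin{lemma}\label{lem:flat}
The scheme $X$ is proper and flat over $S$ with integral geometric
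fibers, $\nu$ is finite, and {\rm (\ref{eqn:pin})} stays exact after
any base change.
\end{lemma}

\begin{proof}
The section $o$ splits $\cO_S \to \pi_*\cO_Y$, so $\pi_*\cO_Y/\cO_S$ is
locally free of finite rank. Hence $X$ is flat, $\nu$ is finite, and
(\ref{eqn:pin}) stays exact after base change. The last property shows
that the geometric fibers of $X$ are reduced; they are irreducible as
images of those of $X'$. By the Artin--Tate lemma, $X$ is of finite
type. It is separated and universally closed over $S$ because $X'$ is,
and $\nu$ is finite and surjective.
\end{proof}

\subsection{Its Picard functor}

The next lemma is an instance of Milnor patching, and a special case
of \cite[Lem.~2.2]{Brion}. This case has a direct proof.

\begin{lemma}\label{lem:pairs}
Pull-back by $\nu$ is an equivalence from line bundles on $X_U$
trivialized along $x$ to pairs $(\cM,\tau)$, where $\cM$ is a line
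bundle on $X'_U$ and $\tau$ is a trivializing section of $\cM|_{Y_U}$.
Thus $\Pic_{X/S}(U)$ is the group of isomorphism classes of such pairs,
under tensor product.
\end{lemma}

\begin{proof}
To $(\cM,\tau)$ attach the subsheaf $\cN \subset \nu_*\cM$ of sections
whose restriction to $Y_U$ lies in $\cO_U \tau$, with its evident map
to $x_*\cO_U$. We claim that this is a line bundle trivialized along
$x$, and that the natural maps make this construction inverse to
$\nu^*$. These assertions are local on $X_U$ and clear away from $x$.

Shrink $U$ so that $Y_U$ lies in an affine open subset, and lift $\tau$
to a section of $\cM$ there. The lift generates $\cM$ on an open
neighborhood of $Y_U$, which is the preimage of an open neighborhood
of $x(U)$. Likewise, a trivialization along $x$ extends locally to a
neighborhood of $x(U)$. We are thus reduced to the pair $(\cO,1)$ on
either side, where the claim is the exactness of (\ref{eqn:pin})
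over $U$.
\end{proof}

\begin{corollary}\label{cor:proj}
If $X'$ is locally projective over $S$, then so is $X$.
\end{corollary}

\begin{proof}
After shrinking $S$, there is an ample line bundle on $X'$ that is
trivial on the finite $S$-scheme $Y$. By Lemma \ref{lem:pairs} it has
the form $\nu^*\cN$. Since $\nu$ is finite and surjective, $\cN$ is
ample \cite[2.6.2]{EGA}.
\end{proof}

\section{Extensions of abelian schemes}
\label{sec:ext}

\subsection{Groups of normalized units}

For a finite flat $S$-scheme $Y$ with a section $o$, put
\begin{equation}\label{eqn:H}
H(U) := \{ h \in \cO(Y_U)^* \mid o^*h = 1 \}.
\end{equation}
The map $h \mapsto h - 1$ identifies $H$ with an open subscheme of the
vector bundle of functions on $Y$ that vanish along $o$. So $H$ is a
smooth group scheme with connected geometric fibers.

\begin{lemma}\label{lem:units}
The product of a vector group $V$ and a quasi-split torus $T$ is of the
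form {\rm (\ref{eqn:H})}.
\end{lemma}

\begin{proof}
Take $\cE$, $S'$, $\Gamma$, $I$ as in the introduction. The finite
\'etale $S$-scheme $Z := (S' \times I)/\Gamma$ pulls back equivariantly
to $S' \times I$, so $T(U) = \cO(Z_U)^*$ by descent. Let
\[ Y := \Spec(\cO_S \oplus \cE) \sqcup Z, \]
where $\cE$ is an ideal of square zero, and let $o$ be the section of
the first piece defined by this ideal. Then
$H(U) = (1 + H^0(U,\cE_U)) \times \cO(Z_U)^* \cong V(U) \times T(U)$.
\end{proof}

\subsection{Extensions by these groups}

An abelian scheme $A$ has a dual abelian scheme $\wA$ and a Poincar\'e
bundle $\cP$ on $A \times \wA$, trivialized along $0 \times \wA$. We use
the following standard properties (see \cite[Chap.~I, \S 1]{FC},
\cite[\S 8, \S 13]{Mumford} and \cite[Cor.~6.8]{GIT}).

\smallskip\noindent
(a) Let $\cL$ be a line bundle on $A \times U$, trivialized along
$0 \times U$, whose restriction to each geometric fiber over $U$ is
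isomorphic to all its translates. Then $\cL \cong (\id \times c)^*\cP$,
compatibly with the trivializations, for some $c : U \to \wA$.

\smallskip\noindent
(b) The map $a \mapsto (a \times \id)^*\cP$ is a group isomorphism
$A \to \Pic^0_{\wA/S}$.

\smallskip\noindent
(c) If $A$ is locally projective, so is $\wA$. In any case, a finite
subset of a fiber of $\wA$ lies in an affine open subset of
$\wA$.\footnote{This is part of \cite[Chap.~I, Thm.~1.9]{FC}, and can
also be seen as follows. View the finite set as one geometric point $z$
of a power of the fiber, and let $F$ be the closure of
$\{z, 2z, 3z, \ldots\}$. The chain
$F \supset z + F \supset 2z + F \supset \cdots$ stabilizes, so
$F = z + F$ and $0 \in F$. Thus, given an affine open $W \subset \wA$
containing the origin of the fiber, the set lies in $[m]^{-1}(W)$ for
some $m \geq 1$. This open subset is affine, since multiplication by
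$m$ is finite.}

\smallskip

Now let $H$ be as in (\ref{eqn:H}), and consider a commutative extension
\[ 0 \longrightarrow H \longrightarrow G
\stackrel{q}{\longrightarrow} A \longrightarrow 0. \]
We write $G$ multiplicatively, with neutral element $e$. Let $H$ act on
the trivial line bundle $G \times Y \times \bA^1$ over $G \times Y$ by
\[ h \cdot (g,y,z) := (hg, \, y, \, h(y)^{-1} z). \]
Since $q$ is an $H$-torsor, the quotient is a line bundle $\cL$ on
$A \times Y$. For $a \in A(U)$, denote by $\cL_a$ its pull-back to
$Y_U$ under $a \times \id$. Each $g \in G(U)$ gives a trivialization
of $\cL_{q(g)}$, namely
\[ \tau_g : y \longmapsto [g,y,1], \qquad \text{and we have} \quad
\tau_{hg} = h \, \tau_g. \]
As $h(o) = 1$, the point $[g,o,1]$ depends only on $q(g)$. This defines
a trivialization $\lambda$ of $\cL$ along $A \times o$. We call a
trivialization of $\cL_a$ \emph{normalized} if it restricts to
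$a^*\lambda$ along $o$.

\begin{lemma}\label{lem:torsor}
{\rm (i)} For each $a \in A(U)$, the map $g \mapsto \tau_g$ is a
bijection from the lifts of $a$ in $G(U)$ to the normalized
trivializations of $\cL_a$.

\smallskip\noindent
{\rm (ii)} There are a morphism $c : Y \to \wA$ and an isomorphism
$\cL \cong (\id \times c)^*\cP$ taking $\tau_e$ to the given
trivialization along $0 \times Y$.
\end{lemma}

\begin{proof}
(i) Both sets are the sections of fppf sheaves over $U$, so we may
assume that $a$ has a lift. Then $H(U)$ acts simply transitively on
both, and the map is equivariant.

(ii) Translations of $G$ commute with the action of $H$. Since every
geometric point of $A$ lifts to $G$, the restriction of $\cL$ to a
geometric fiber over $Y$ is isomorphic to all its translates.
Now apply (a).
\end{proof}

\medskip\noindent
{\sc Proof of Theorem \ref{thm:first}}.
Write $V \times T = H$ by Lemma \ref{lem:units}, and keep the above
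notation. The finite $S$-scheme $Y$ embeds in the vector bundle
$\Spec \Sym(\pi_*\cO_Y)$, and hence admits a closed immersion $j$ into
the projective completion $\bP$ of that bundle. Embed $Y$ in
\[ X' := \wA \times \bP \]
by $(c,j)$. In view of (c), Subsection \ref{subsec:pic} applies; let
$X$ be the pinched scheme. By Lemma \ref{lem:flat}, Corollary
\ref{cor:proj} and (c), it has the required geometric properties.
It remains to compute $\Pic^0_{X/S}$.

For $a \in A(U)$, let $\cM_a$ be the pull-back of $(a \times \id)^*\cP$
to $X'_U$. Then $\cM_a|_{Y_U} = \cL_a$ by Lemma \ref{lem:torsor} (ii).
The projective bundle $X'_U \to \wA_U$ has a section, and a line bundle
of degree $0$ on its fibers is the pull-back of its restriction to that
section. So (b) shows that $a \mapsto \cM_a$ is a group isomorphism
$A \to \Pic^0_{X'/S}$. Let $E \subset \Pic_{X/S}$ be the preimage of
$\Pic^0_{X'/S} = A$ under $\nu^*$. Using Lemma \ref{lem:pairs}, define a
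morphism of functors over $A$ by
\[ \Phi : G \longrightarrow E, \qquad
g \longmapsto (\cM_{q(g)}, \tau_g). \]

\emph{The map $\Phi$ is bijective.} Let $(\cM,\tau) \in E(U)$ lie over
$a$. By (\ref{eqn:basic}), $\cM$ and $\cM_a$ differ by a line bundle on
$U$, which is trivial since both are trivial along $o$. By
(\ref{eqn:basic}) again, exactly one isomorphism $\cM \cong \cM_a$ makes
$\tau$ normalized. Thus the points of $E(U)$ over $a$ correspond to the
normalized trivializations of $\cL_a$, and Lemma \ref{lem:torsor} (i)
applies.

\emph{The map $\Phi$ is a homomorphism.} Since $\Phi(g)\Phi(g')$ and
$\Phi(gg')$ lie over the same point of $A$, there is a unique morphism
$\delta : G \times G \to H$ such that
\[ \Phi(g) \, \Phi(g') = \Phi(\delta(g,g') \, g g'). \]
For $h \in H(U)$ we have $\Phi(h) = (\cO,h)$, and hence
$\Phi(hg) = \Phi(h)\Phi(g)$. It follows that $\delta(e,e) = 1$ and that
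$\delta$ is invariant under $H \times H$. So $\delta$ descends to a
point of $H(A \times A)$, which is a unit on $A \times A \times Y$.
By (\ref{eqn:basic}) this unit comes from $Y$. Therefore
$\delta = \delta(e,e) = 1$.

Finally, $\Pic^0_{X/S} \subset E$ because pull-back preserves algebraic
triviality, and $E \subset \Pic^0_{X/S}$ because $E \cong G$ has
connected geometric fibers. \qed

\begin{remark}
The proof applies to extensions by any group of the form (\ref{eqn:H}).
Taking $Y = S \sqcup Z$, this includes the Weil restriction
${\rm R}_{Z/S}\bG_m$ for every finite flat $Z$.
\end{remark}

\begin{remark}
Lemma \ref{lem:torsor} is an explicit form of one direction of the
isomorphism $\Ext^1(A,{\rm R}_{Y/S}\bG_m) \cong \wA(Y)$. Over a field
this isomorphism is due to Russell \cite[Prop.~1.19]{Russell}; its
relative version is noted in \cite[Rem.~3.5]{Brion}. The argument that
$\delta$ is constant is the classical one from the proof of the
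Barsotti--Weil formula, see \cite[Chap.~VII, \S 3]{Serre}.
\end{remark}

\section{Witt groups}
\label{sec:witt}

\subsection{The conductor}

Let $k$ be a perfect field. For a finite $k$-algebra $B$, let $\mu^B$
be the unit group, $R \mapsto (R \otimes_k B)^*$. It is smooth,
connected and affine, of dimension $\dim_k B$. We recall two classical
facts with their proofs. The first is also used in
\cite[Rem.~2.6]{Brion}; for the second, compare
\cite[Chap.~IV, no.~11]{Serre}.

\begin{lemma}\label{lem:cond}
Let $X$ be a projective variety with finite non-normal locus and
normalization $\nu : X' \to X$. Let $Y = \Spec C \subset X$ and
$Y' = \Spec B \subset X'$ be the finite subschemes defined by the
conductor. Then the kernel of $\nu^* : \Pic_{X/k} \to \Pic_{X'/k}$ is
$\mu^B/\mu^C$. If $\Pic^0(X)$ is affine, it equals this kernel.
\end{lemma}

\begin{proof}
For any $k$-scheme $U$, the sequence of Zariski sheaves
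\[ 1 \longrightarrow \cO_{X_U}^* \longrightarrow
\nu_*\cO_{X'_U}^* \times \cO_{Y_U}^* \longrightarrow
\nu_*\cO_{Y'_U}^* \longrightarrow 1 \]
is exact. Indeed, the conductor is an ideal of both $\cO_X$ and
$\nu_*\cO_{X'}$, and units lift along surjections of semilocal rings.
Taking cohomology and using $\cO(X'_U) = \cO(U)$, we get an exact
sequence
\[ 1 \longrightarrow \mu^C(U) \longrightarrow \mu^B(U) \longrightarrow
\Pic(X_U) \longrightarrow \Pic(X'_U) \times \Pic(Y_U). \]
Sheafifying in $U$ kills $\Pic(Y_U)$ and gives the first assertion.
The second follows, since the Picard variety of the normal variety $X'$
is an abelian variety \cite[Thm.~9.5.4]{Kleiman}, and so receives no
nontrivial homomorphism from a smooth connected affine group.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $C \subset B$ be finite $k$-algebras with $\dim_k(B/C) = n$, and let
$b \in B$ be nilpotent. Then $b^j \in C$ for all $j \geq 2n$.
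\end{lemma}

\begin{proof}
Let $R \subset k[[t]]$ be the preimage of $C$ under $t \mapsto b$. This
subalgebra has codimension at most $n$ and contains all series of large
order. The orders of its nonzero elements form a monoid
$\Sigma \subset \bZ_{\geq 0}$; call the other nonnegative integers gaps.
The monomials whose exponents are gaps are linearly independent modulo
$R$, so there are at most $n$ gaps. If $j$ is a gap, then $i$ or $j-i$
is a gap for each $i = 0, \ldots, j$, whence $j + 1 \leq 2n$. Thus $R$
contains a series of each order $j \geq 2n$. By descending induction on
the order, it contains $t^{2n}k[[t]]$.
\end{proof}

\subsection{The Witt groups that occur}

\noindent
{\sc Proof of Theorem \ref{thm:second}}.
Suppose that $X$ is a projective variety with finite non-normal locus,
and that $P := \Pic^0(X)$ is isogenous to $W_n$. Since $k$ is perfect,
we may replace it with its algebraic closure. An integer kills a smooth
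connected commutative group exactly when multiplication by it has
finite image, and this condition is invariant under isogeny. So $P$,
like $W_n$, is affine of dimension $n$ and is killed by $p^n$ but not by
$p^{n-1}$.

By Lemma \ref{lem:cond}, $P(k) = B^*/C^*$ with $\dim_k(B/C) = n$. We
have $B^* = (k^*)^r \times (1 + J)$, where $J$ is the nilradical of $B$.
The divisible group $(k^*)^r$ maps trivially to $P(k)$, so $1 + J$ maps
onto $P(k)$. If $p^{n-1} \geq 2n$, then Lemma \ref{lem:gaps} gives
\[ (1+b)^{p^{n-1}} = 1 + b^{p^{n-1}} \in C^* \qquad (b \in J). \]
Thus $p^{n-1}$ kills $P$, a contradiction.

Conversely, suppose that $p^{n-1} < 2n$. Then
$D := \{1, p, \ldots, p^{n-1}\}$ is one of the sets $\{1\}$, $\{1,2\}$,
$\{1,3\}$, $\{1,2,4\}$, and in each case
$\Sigma := \bZ_{\geq 0} \setminus D$ is closed under addition. Let $X$
be the projective curve obtained from $\bP^1$ by replacing the chart
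$\Spec k[t]$ with $\Spec k[t^j \mid j \in \Sigma]$. Put
$N := p^{n-1} + 1$. Since $\Pic^0(\bP^1) = 0$, Lemma \ref{lem:cond}
gives $\Pic^0(X) = \mu^B/\mu^C$, where $B = k[t]/(t^N)$ and $C$ is
spanned by the $t^j$ with $j \in \Sigma$.

Let $\AH(z) = \exp(\sum_{i \geq 0} z^{p^i}/p^i) = 1 + z + \cdots$ be the
Artin--Hasse series, which has coefficients in $\bZ_{(p)}$. As
$t^{p^n} = 0$ in $B$, the formula
\[ (a_0, \ldots, a_{n-1}) \longmapsto
\prod_{i=0}^{n-1} \AH(a_i t^{p^i}) \]
defines a homomorphism $W_n \to \mu^B$ \cite[Chap.~V, no.~16]{Serre}.
Every point of $\mu^B$ is uniquely a product
$b_0 \prod_{0<j<N} \AH(b_j t^j)$ with $b_0$ invertible. The factors with
$j \in \Sigma$ lie in $\mu^C$. Looking at the lowest nonconstant term of
the remaining factors, we see that the product lies in $\mu^C$ if and
only if $b_j = 0$ for all $j \in D$. Hence
$\mu^B \cong \mu^C \times W_n$, and $\Pic^0(X) \cong W_n$. \qed

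\begin{remark}\label{rem:w3}
For $(p,n) = (2,3)$, the singular chart of $X$ is
$\Spec k[t^3,t^5,t^7]$. Here $B = k[t]/(t^5)$ and $C = k \oplus kt^3$.
The group $\mu^B/\mu^C$ has dimension $3$, and the class of $1+t$ has
order $8$, since $(1+t)^4 = 1 + t^4 \notin C$. The proof of
\cite[Lem.~4.18]{Brion} discards this case by asserting that
$(1+J)/(1+J^3)$ is killed by $2$, where $J = (t)$. In fact the class of
$1+t$ in that group has order $4$.
\end{remark}

\end{document}
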